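\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Coh}{\operatorname{Coh}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\si}{\sigma}
\newcommand{\la}{\lambda}
\newcommand{\De}{\Delta}
\newcommand{\Ga}{\Gamma}
\newcommand{\wt}{\widetilde}

\title{Simple helices and Bogomolov inequalities on Fano threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Extending the work of Dr\'ezet and Le Potier on the plane, we find sharp
bounds on $\ch_2$ for semistable sheaves of arbitrary rank on the Fano
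threefolds with $b_2=1$ and $b_3=0$. We compute the optimal bound outside
explicit intervals around the slopes of the bundles in simple helices. Inside
each of these intervals we prove a bound attained by infinitely many stable
syzygy bundles, and we show that every wedge of the outer curve recurs there
infinitely often. The main tool is a sharp inequality for $\ch_3$ of
tilt-semistable objects, attached to an arbitrary simple helix.
\end{abstract}
\maketitle

\section{Background and the main results}

The theory of exceptional bundles began with the theorem of Dr\'ezet and Le
Potier \cite{DLP}: the Chern characters of semistable sheaves on $\PP^2$ are
bounded by a fractal curve built from such bundles. Much less is known in
dimension three. Li \cite{Li} improved the Bogomolov inequality on Fano
threefolds of Picard number one. Schmidt \cite{Sch2} found the sharp bounds
on $\PP^3$ in rank at most $4$ and asked about the bound for all ranks. In
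this paper we use the classification of simple helices to study this problem.

Throughout, $X$ is a smooth complex Fano threefold with $b_2=1$ and $b_3=0$,
that is, $\PP^3$, the quadric, $V_5$ or a threefold $V_{22}$. Let $H$ be the
ample generator of its Picard group. We write $-K=\iota H$, $d=H^3$ and
$n=\iota d/2$.

A full exceptional collection of vector bundles $(E_0,\ldots,E_3)$ will be
called a {\it foundation}, and its members {\it helix bundles}. It extends by
the rule $E_{i-4}=E_i(K)$ to a {\it simple helix}: any four consecutive terms
form a foundation, and $\Ext^{>0}(E_i,E_j)=0$ for $i\le j$. Mutations take
foundations to foundations. In particular, the right mutation $R$ of $E_i$
through $E_{i+1}$ is a vector bundle, with an exact sequence
\begin{equation}\label{mut-eq}
0\to E_i\to \Hom(E_i,E_{i+1})^*\otimes E_{i+1}\to R\to 0.
\end{equation}
For these facts see \cite{Bo}, \cite{BP}, \cite{Pos} and \cite{Br}.
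Polishchuk \cite{Po}, using the work of Nogin \cite{No}, proved that any two
foundations are related by mutations and that helix bundles are stable.
Nordskova and Van den Bergh \cite{NV} extended the transitivity to
collections of complexes.

(Semi)stability of a sheaf always means slope (semi)stability of a nonzero
torsion-free sheaf. For $v\in K_0(X)\otimes\R$ write
$\ch(v)=r+cH+eH^2+tH^3$ and $\De=c^2-2re$. If $r\ne0$, the {\it point} of $v$
is $(\mu,y)=(c/r,e/r)\in\R^2$. We use the same letter for an object, for its
class and, when speaking of segments and lines, for its point. The {\it Le
Potier function} $\Phi$ of $X$ (cf.\ \cite{FLZ}) is the least upper
semicontinuous function such that
$$y(G)\le\Phi(\mu(G))\quad\text{for every semistable sheaf }G.$$
The Bogomolov inequality says that $\Phi(\mu)\le\mu^2/2$.

By Riemann--Roch, $\chi(v,v)=r^2-n\De$. So the point of $v$ lies at height
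$\chi(v,v)/(2nr^2)$ above the parabola
$$\Ga:\quad y=\frac{\mu^2}{2}-\frac1{2n}.$$
For a helix bundle $E$ let $x_E$ be the smaller root of
$x(\iota-x)=1/(n\,r(E)^2)$, and put $I_E=(\mu(E)-x_E,\ \mu(E)+x_E)$.

Let $V=(V_0,\ldots,V_3)$ be bundles of increasing slopes with
$$\dim\Hom(V_0,V_1)=\la+\la^{-1},\qquad
\dim\Hom(V_2,V_3)=\la'+\la'^{-1},\qquad \la,\la'>1.$$
The {\it wedge} $w_V$ is the maximum of the two affine functions whose graphs
are the lines $V_0V_1$ and $V_2V_3$. We denote by $J_V$ the closed interval
between the slopes of the classes $\la V_1-V_0$ and $\la'V_2-V_3$. We will
see that these definitions apply to any foundation.

\begin{thm}\label{outer-thm}
{\rm (i)} For every foundation $V$ one has $\Phi=w_V$ on $J_V$. Every
rational point of the graph over $J_V$ is the point of a stable sheaf.

{\rm (ii)} For every helix bundle $E$ one has $\Phi(\mu(E))=y(E)$.

{\rm (iii)} If $\mu$ lies in none of the intervals $I_E$ and $J_V$, where $V$
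runs through the foundations, then $(\mu,\Phi(\mu))\in\Ga$.
\end{thm}

For example,
\begin{align*}
\Phi(\mu)&=\tfrac12\max(-\mu,\,3\mu-2)&&\text{on }\PP^3\text{ for }
\tfrac{\sqrt3-1}{2}\le\mu\le\tfrac{3-\sqrt3}{2},\\
\Phi(\mu)&=\tfrac1{22}\max(-\mu,\,10\mu-3)&&\text{on }V_{22}\text{ for }
\tfrac{3\sqrt5-1}{22}\le\mu\le\tfrac{5-\sqrt3}{11}.
\end{align*}

On $\PP^2$ the point of an exceptional bundle is isolated. In dimension three
the picture over $I_E$ is quite different, and it is the subject of our main
result. Fix a helix bundle $E$. If $F$ is a bundle such that
$\Ext^{>0}(F,E)=0$ and the coevaluation map is an embedding of a subbundle,
we define the bundle $\rho F$ by
\begin{equation}\label{rho-eq}
0\to F\to\Hom(F,E)^*\otimes E\to\rho F\to0.
\end{equation}

\begin{thm}\label{inner-thm}
Let $(E_i)$ be a simple helix and $E=E_0$.

{\rm (i)} The bundles $\rho E_i$, $i\le-1$, are stable. Their points are the
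vertices of a convex broken line $\Pi_E$, which ends at the point of $E$ and
extends over the whole right half of $I_E$. No semistable sheaf has its point
above $\Pi_E$.

{\rm (ii)} Let $(F_0,\ldots,F_3)$ be any foundation, and put
$V_j=\rho(F_j(-kH))$. For all $k\gg0$ the bundles $V_j$ are stable,
$J_V\subset I_E$, and $\Phi=w_V$ on $J_V$. Every rational point of the graph
over $J_V$ is the point of a stable sheaf.
\end{thm}

Dual statements hold for the left half of $I_E$. Thus each wedge of Theorem
\ref{outer-thm} recurs infinitely often on both sides of each helix bundle.
Part (i) also shows that the graph has a cusp at $E$: as
$\varepsilon\to0^+$,
\begin{equation}\label{cusp-eq}
\Phi(\mu(E)\pm\varepsilon)\le y(E)-\frac1{r(E)}\sqrt{\frac{3\varepsilon}{2d}}
+O(\varepsilon),
\end{equation}
and the coefficient of $\sqrt\varepsilon$ is optimal. The extremal sheaves
$G$ in part (ii) have $\chi(G,G)>1$. Hence their restrictions to
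anticanonical K3 surfaces are not simple, and the restriction method of
\cite{Po} does not apply to them.

These results do not give $\Phi$ at every slope, since Theorem
\ref{inner-thm} covers only a part of $I_E$ with an exact formula. Nor do
they decide in which ranks a given point is realized.

Theorem \ref{inner-thm} rests on an inequality for $\ch_3$. To state it we
recall tilt stability \cite{BMT}, which we need also below the parabola
$y=\mu^2/2$. Let $\Coh^b\subset D^b(X)$ be the heart generated by torsion
sheaves, semistable sheaves of slope $>b$, and the shifts $G[1]$ of
semistable sheaves of slope $\le b$. For $\si=(b,w)\in\R^2$ put
$$z=c-br,\qquad \nu=(e-wr)/z.$$
We call a nonzero object $N\in\Coh^b$ {\it $\si$-semistable} if every nonzero
subobject $A\subseteq N$ has $z(A)>0$ and $\nu(A)\le\nu(N)$. Its {\it wall}
is the line through $\si$ of slope $\nu(N)$.

The {\it polygon} of a simple helix is the broken line joining the points of
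its consecutive terms. For a point $S$ of the edge $E_iE_{i+1}$, let $\wt S$
be the combination of the classes $E_i$ and $E_{i+1}$ with rank $1$ and point
$S$. Let $p$ be the class of a skyscraper sheaf.

\begin{thm}\label{ch3-thm}
Let $S\neq T$ be points of the polygon of a simple helix. Suppose that $N$ is
$\si$-semistable for some $\si$ in the open segment $ST$, and that its wall
is the line $ST$. Then in the decomposition
$N=\alpha\wt T-\beta\wt S+\gamma p$ one has $\gamma\le0$.
\end{thm}

The inequality is sharp on every chord $E_iE_j$, $i<j$, as the objects $E_j$
and $E_i[1]$ show. The Bayer--Macr\`\i--Toda inequality is the same statement
with the polygon replaced by the parabola $y=\mu^2/2$, lifted by the classes
$e^{\mu H}$. It was proved for our threefolds by Macr\`\i\ \cite{Ma}, Schmidt
\cite{Sch1} and Li \cite{Li}, and it agrees with Theorem \ref{ch3-thm} on
chords joining two line bundles.

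Several ideas below come from earlier work. The use of a minimal
counterexample, and in particular Step 1 in the proof of Proposition
\ref{free-prop}, is adapted from \cite[Prop.\ 3.2]{Li}. Reasoning with lines
in the $(\mu,y)$-plane follows \cite{Li} and \cite{LZ}. The reduction of an
inequality for $\ch_3$ to small walls is due to \cite{BMS}. Extremal sheaves
on $\PP^2$ were related to Kronecker modules by Dr\'ezet \cite{Dr}. Among the
extremal sheaves on $\PP^3$ are Steiner bundles, whose stability is studied
in \cite{CHS}, and the syzygy bundles of all forms of a given degree, whose
semistability goes back to \cite{Fl}.

\section{Proof of Theorem \ref{outer-thm} via minimal counterexamples}

We call a point $(b,w)$ {\it free} (resp., {\it strictly free}) if every
semistable sheaf of slope $b$ has $y\le w$ (resp., $y<w$). A set is
(strictly) free if all its points are. Passing to the double dual preserves
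stability and does not decrease $y$. So freeness can be tested on stable
reflexive sheaves, and it is symmetric under $\mu\mapsto-\mu$.

To the line $y=\alpha\mu+\beta$ we attach the linear form
$\ell=e-\alpha c-\beta r$. The {\it slopes} of a sheaf are those of its
Harder--Narasimhan factors. If $N$ and $N'$ are $\si$-semistable and
$\nu(N)>\nu(N')$, then $\Hom(N,N')=0$, as one sees by looking at the image.
For a semistable sheaf $G$ put $G_\si=G$ if $b<\mu(G)$ and $G_\si=G[1]$ if
$b>\mu(G)$. Then $\nu(G_\si)$ is the slope of the line $\si G$.

\begin{lem}\label{destab-lem}
Let $G$ be semistable and reflexive, with $\mu(G)\ne b$. If $G_\si$ is not
$\si$-semistable, then there is a stable reflexive sheaf $G'$ with
$|z(G')|\le|z(G)|$ whose point lies strictly above the segment $\si G$. In
particular, $G_\si$ is $\si$-semistable if this segment is free.
\end{lem}

\begin{proof}
Let $\ell$ be the form of the line $\si G$ and let $A\subseteq G_\si$ be a
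destabilizing subobject. If $b<\mu(G)$, then $A$ is an extension of a
subsheaf of $G$ by $H^{-1}(G/A)$. So it is a torsion-free sheaf with slopes
in $(b,\mu(G)]$, and $0<z(A)\le z(G)$. Hence $\ell(A)>0$. We take for $G'$
the double dual of a stable factor of $A$ with $\ell>0$.

If $b>\mu(G)$, then $G_\si/A=B[1]$ for a torsion-free sheaf $B$, and
$$0\to H^{-1}(A)\to G\to B\to H^0(A)\to0$$
is exact. So $B$ has slopes in $[\mu(G),b]$ and $|z(B)|\le|z(G)|$. If
$z(A)=0$, then $H^{-1}(A)=0$ and $H^0(A)$ is supported in codimension $\ge2$,
so $A=0$ because $G$ is reflexive. Therefore $z(A)>0$ and
$\ell(B)=\ell(A)>0$, and we use a stable factor of $B$.
\end{proof}

\begin{lem}\label{min-lem}
Let $\Sigma$ be a free nonvertical open segment with rational ends. Let
$\Omega\supset\Sigma$ be a convex subset of the vertical strip over $\Sigma$,
closed under moving points upwards. If $\Omega$ contains the point of a
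semistable sheaf, then it contains the point of a stable reflexive sheaf $G$
such that $G_\si$ is $\si$-semistable for all $\si\in\Sigma$ with
$b\ne\mu(G)$.
\end{lem}

\begin{proof}
Let $-m$ be the form of the line containing $\Sigma$. On stable reflexive
sheaves with point in $\Omega$ the form $m$ takes nonnegative values in a
discrete set. Let $G$ minimize it. Suppose that the claim fails at $\si$, and
take $G'$ and $\ell$ as in Lemma \ref{destab-lem}. The point of $G'$ lies in
$\Omega$. The form $m+\ell$ is proportional to $z$, so
$$m(G')<(m+\ell)(G')=m(G)\,z(G')/z(G)\le m(G),$$
which is a contradiction.
\end{proof}

\begin{lem}\label{num-lem}
Let $V=(E_0,\ldots,E_3)$ be a foundation.

{\rm (i)} Let $(E^{(k)},E^{(k+1)})$, $k\in\Z$, be the iterated mutations of
$(E^{(0)},E^{(1)})=(E_0,E_1)$. The slopes of the $E^{(k)}$ increase. As
$k\to\pm\infty$ their points tend to the two points where the line $E_0E_1$
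meets $\Ga$. One has $\dim\Hom(E_0,E_1)\ge3$, and the two limits are the
points of the classes $\la E_1-E_0$ and $\la E_0-E_1$, which have positive
rank.

{\rm (ii)} The polygon of the helix is strictly convex at every vertex. The
interval $J_V$ lies in $(\mu(E_1),\mu(E_2))$, and the corner of $w_V$ lies
over its interior.

{\rm (iii)} Starting from a foundation $(E,G_1,G_2,G_3)$, let $G_{k-3}$ be
the right mutation of $G_k(K)$ through $E$. As $k\to-\infty$, the points of
the $G_k$ tend to the point of $\Ga$ over $\mu(E)+x_E$.
\end{lem}

\begin{proof}
By \eqref{mut-eq} and stability, slopes increase strictly along any simple
helix. A sequence of exceptional bundles with distinct bounded slopes has
ranks tending to infinity, so its points approach $\Ga$.

(i) Put $h=\dim\Hom(E_0,E_1)$. In $K_0(X)$ we have
\begin{equation}\label{rec-eq}
E^{(k+1)}+E^{(k-1)}=hE^{(k)}.
\end{equation}
So all the points lie on one line. They lie above $\Ga$, so their slopes are
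bounded. Hence the ranks tend to infinity in both directions, which forces
$h\ge3$. Solving the recursion gives the last assertion.

(ii) Let $\alpha_i^-<\alpha_i^+$ be the abscissas at which the line
$E_iE_{i+1}$ meets $\Ga$. Its slope is $(\alpha_i^-+\alpha_i^+)/2$. Since
slopes increase along the mutated helices,
$$\alpha_0^-<\mu(E_0)\le\alpha_1^-,\qquad
\alpha_0^+\le\mu(E_2)<\alpha_1^+,\qquad \alpha_0^+\le\alpha_2^-.$$
This gives convexity and shows that the corner lies over
$J_V=[\alpha_0^+,\alpha_2^-]$. The corner is rational, while the ends of
$J_V$ are not.

(iii) The construction can be inverted, so $G_k$ is defined for all
$k\in\Z$, and $(E,G_k,G_{k+1},G_{k+2})$ is a foundation. Hence as
$k\to\pm\infty$ the points tend to two distinct points of $\Ga$. Let one of
them lie over $\mu(E)+x$. The points $G_k(K)$, $E$, $G_{k-3}$ are collinear,
so the chord of $\Ga$ over $[\mu(E)+x-\iota,\mu(E)+x]$ passes through $E$.
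This means that $x(\iota-x)=1/(n\,r(E)^2)$.
\end{proof}

The next lemma is a form of Beilinson's spectral sequence.

\begin{lem}\label{beil-lem}
Let $(E_0,\ldots,E_3)$ be a foundation. Suppose that $N\in D^{\ge0}(X)$
satisfies
$$\Hom^{\le1}(N,E_0)=\Hom^{\le0}(N,E_1)=0,\qquad
\Hom^{\le0}(E_2,N)=\Hom^{\le1}(E_3,N)=0.$$
Then $N\in\langle E_2,E_3\rangle$.
\end{lem}

\begin{proof}
Consider the triangle $N'\to N\to N''$ with $N'\in\langle E_2,E_3\rangle$ and
$N''\in\langle E_0,E_1\rangle$. There is a triangle
$Y_3\otimes E_3\to N'\to Y_2\otimes E_2$, where $Y_3=\Hom^*(E_3,N)$ and $Y_2$
is the cone of $Y_3\otimes\Hom(E_2,E_3)\to\Hom^*(E_2,N)$. Thus
$N'\in D^{\ge1}$. Dually, $N''\in D^{\le-1}$. But $N''$ is the cone of
$N'\to N$, so it also lies in $D^{\ge0}$. Hence $N''=0$.
\end{proof}

\begin{prop}\label{free-prop}
The polygon of any simple helix is free. For any foundation
$V=(E_0,\ldots,E_3)$ the graph of $w_V$ over $[\mu(E_0),\mu(E_3)]$ is free.
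In particular, the open edges of the polygon are strictly free.
\end{prop}

\begin{proof}
{\it Step 1: one polygon $\Pi$ is free.} We use the foundations of
\cite{Be}, \cite{Ka}, \cite{Or} and \cite{Ku}:
$$\begin{array}{c|c|c}
X&\text{ranks}&\text{slopes}\\ \hline
\PP^3&1,1,1,1&0,\ 1,\ 2,\ 3\\
\text{quadric}&1,2,1,1&-1,\ -1/2,\ 0,\ 1\\
V_5&1,2,3,1&-1,\ -1/2,\ -1/3,\ 0\\
V_{22}&1,3,2,3&0,\ 1/3,\ 1/2,\ 2/3
\end{array}$$
Suppose that $\Pi$ is not free. Choose a stable reflexive sheaf $G$ strictly
above $\Pi$ with minimal $\De$. Then $G(K)$ is also such a sheaf. Since $\Pi$
lies above $\Ga$, we have $\chi(G,G)>0$, so $\De(G)/r(G)^2<1/n<\iota^2/4$.
Hence the midpoint of the segment joining $G(K)$ and $G$ lies strictly above
the parabola $y=\mu^2/2$, as well as above $\Pi$. Choose $\si=(b,w)$ slightly
below this midpoint, with the same two properties.

We claim that $G$ and $G(K)[1]$ are $\si$-semistable. Otherwise Lemma
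\ref{destab-lem} gives a sheaf $G'$ strictly above $\Pi$, and
$\mu(G')\neq b$ by the Bogomolov inequality. Along the relevant segment put
$x=|\mu-b|\in(0,\iota/2]$. There
$$\De/z^2=g(x):=1+\kappa/x-a/x^2,$$
where $\kappa$ is a constant and $a=2w-b^2>0$. Since $g(\iota/2)<1$, we have
$\kappa<2a/\iota$, and therefore $g(x)\le g(\iota/2)$. It follows that
$\De(G')<z(G')^2g(\iota/2)\le\De(G)$, which proves the claim.

As $\nu(G)>\nu(G(K)[1])$, we get $\Ext^2(G,G)^*=\Ext^1(G,G(K))=0$. Thus
$\chi(G,G)=1$, and $G$ lies at height $1/(2n\,r(G)^2)$ above $\Ga$. The
height above $\Ga$ is concave along an edge of $\Pi$. So $r(G)$ is less than
the larger of the two ranks at the ends of the edge below $G$. In particular
$r(G)\le2$, and the table shows that $\mu(G)$ is the slope of a vertex of
rank at most $r(G)$. Then $G$ is not strictly above that vertex, a
contradiction.

{\it Step 2: if a polygon is free, then so are its wedges.} Let $\Sigma$ be
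the open edge $E_1E_2$, and let $\Omega$ be the part of the strip over it
lying strictly above the graph of $w_V$. If the wedge is not free, take $G$
as in Lemma \ref{min-lem}. For $\si\in\Sigma$ the objects $E_0[1]$ and $E_3$
are $\si$-semistable by Lemma \ref{destab-lem}. If $\si$ is close to $E_1$,
then $\nu(G)>\nu(E_0[1])$, so $\Ext^1(G,E_0)=0$. If $\si$ is close to $E_2$,
then $\nu(E_3)>\nu(G[1])$, so $\Ext^1(E_3,G)=0$. The other hypotheses of
Lemma \ref{beil-lem} hold by slope stability. Hence $G$ lies on the line
$E_2E_3$, a contradiction.

{\it Step 3: freeness of the polygon is preserved by mutations.} Replace
$(E_0,E_1)$ by $(E_1,R)$, and likewise in each period. The new edge
$E_{-1}E_1$ is a chord of the old polygon. The point $R$ lies on the line
$E_0E_1$, and it lies above the line $E_2E_3$ by convexity of the new
polygon. So the new edges $E_1R$ and $RE_2$ lie on or above the wedge, and
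they are free by Step 2. Left mutations are treated symmetrically. By
Polishchuk's transitivity theorem we reach all simple helices in this way.
\end{proof}

We now construct the extremal sheaves. Let $V_0$ and $V_1$ be stable bundles
of slopes $\mu_0<\mu_1$. A {\it Kronecker module} is a map
$\phi:V_0\otimes A\to V_1\otimes B$, where $A$ and $B$ are vector spaces. Its
class is $(\dim B)V_1-(\dim A)V_0$. It is {\it stable} if
$\dim A'\dim B<\dim A\dim B'$ for all proper nonzero submodules $(A',B')$. If
$\dim\Hom(V_0,V_1)=\la+\la^{-1}\ge3$, then stable modules exist whenever
$\la^{-1}<\dim A/\dim B<\la$ (see \cite{Dr}).

\begin{lem}\label{kron-lem}
Let $\phi$ be a stable Kronecker module whose class $v$ has positive rank.
Assume that the line $V_0V_1$ is free over $[\mu_0,\mu(v)]$ and strictly free
over $(\mu_0,\mu_1)$. Then $\phi$ is injective and its cokernel $C$ is a
stable sheaf.
\end{lem}

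\begin{proof}
Since $\ker\phi\subset V_0\otimes A$, we have $r(C)>0$ and
$\mu(C)\le\mu(v)$, with equality only if $\phi$ is injective. Let $Q$ be a
stable quotient of $C$ of minimal slope. Then $\mu_1\le\mu(Q)\le\mu(C)$, and
all torsion-free quotients of $\ker(C\to Q)$ have slope at least $\mu(Q)$.

The sheaf $M=\ker(V_1\otimes B\to Q)$ is an extension of $\ker(C\to Q)$ by
the image of $\phi$, so its slopes lie in $[\mu_0,\mu_1]$. Let $\ell$ be the
form of the line $V_0V_1$. It is nonpositive on $Q$ and on the factors of
$M$, and $\ell(M)+\ell(Q)=0$. So all the factors of $M$ lie on the line, and
hence have slope $\mu_0$ or $\mu_1$. The factor of slope $\mu_1$ is saturated
in $V_1\otimes B$, so it equals $V_1\otimes B'$ for some $B'\subset B$.

Now $V_0\otimes A\to M/(V_1\otimes B')$ is a map of semistable (or zero)
sheaves of slope $\mu_0$. Its kernel has the form $V_0\otimes A'$. Its
cokernel has $c=\mu_0r$ and is a quotient of $\ker(C\to Q)$, so it has
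$r=c=0$. Thus $(A',B')$ is a submodule, and the quotient module has the same
$r$ and $c$ as $Q$. If $(A',B')$ were nonzero, stability of $\phi$ would give
$\mu(Q)>\mu(v)$. So it is zero, and $\mu(Q)=\mu(C)=\mu(v)$. Hence $\phi$ is
injective and $\ker(C\to Q)$ is supported in codimension $\ge2$. Since $C$
has projective dimension at most $1$, this gives $C=Q$.
\end{proof}

\begin{lem}\label{sharp-lem}
Let $V=(V_0,\ldots,V_3)$ be stable bundles of increasing slopes, whose points
form a convex broken line, and for which $w_V$ and $J_V$ are defined. Assume
that:

{\rm (a)} the graph of $w_V$ over $[\mu(V_0),\mu(V_3)]$ is free, and the open
segments $V_0V_1$ and $V_2V_3$ are strictly free;

{\rm (b)} the classes $\la V_1-V_0$, $\la V_0-V_1$, $\la'V_2-V_3$ and
$\la'V_3-V_2$ have positive rank, the first lies strictly above the line
$V_2V_3$, and the third lies strictly above the line $V_0V_1$.

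\noindent Then $\Phi=w_V$ on $J_V$, and every rational point of the graph
over $J_V$ is the point of a stable sheaf.
\end{lem}

\begin{proof}
By (b), the corner lies over the interior of $J_V$. A rational point of the
left side of the wedge over $J_V$ is the point of a class $bV_1-aV_0$ with
positive integers $a,b$ such that $\la^{-1}<a/b<r(V_1)/r(V_0)<\la$. Apply
Lemma \ref{kron-lem} to a stable module of this class. For the right side do
the same with $(V_3^\vee,V_2^\vee)$ and dualize the cokernel. The dual lies
on or above the wedge, hence on it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{outer-thm}]
Parts (i) and (ii) follow from Proposition \ref{free-prop} and Lemmas
\ref{num-lem} and \ref{sharp-lem}.

Let $\mu$ be as in (iii). Choose a foundation $V$ with
$\mu(E_1)<\mu<\mu(E_2)$. If $\mu$ lies to the left of $J_V$, then
$\mu(E^{(k)})<\mu<\mu(E^{(k+1)})$ for some $k\ge1$, and we pass to the
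foundation $(E_{-1},E^{(k)},E^{(k+1)},E_2)$. If $\mu$ lies to the right of
$J_V$, we make the symmetric step. Repeating this, we obtain free edges over
nested intervals containing $\mu$. It suffices to show that the point of
$\Ga$ over $\mu$ is a limit of their ends and is the limit of their points
over $\mu$.

Suppose that the left end is eventually a fixed bundle $E$. Then all late
steps are of the first kind with $k=1$, and the right ends form the sequence
of Lemma \ref{num-lem}(iii). Since $\mu\notin I_E$, we get $\mu=\mu(E)+x_E$,
and the claim follows. The case of a fixed right end is symmetric.

Otherwise the ends tend to points of $\Ga$ over some $\mu^-\le\mu^+$. We have
to exclude $\mu^-<\mu^+$. Consider a late step, say of the first kind, and
write $r_j$, $\mu_j$ for the rank and slope of $E^{(j)}$. The line $E_0E_1$
contains the new edge, so it meets $\Ga$ near $\mu^-$ and near $\mu^+$. Hence
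$\mu_0,\ldots,\mu_k$ are close to $\mu^-$, while $\mu_{k+1}$ is close to
$\mu^+$. Near $\mu^-$ the height of this line above $\Ga$ increases, so
$r_0\ge\dots\ge r_k$. By \eqref{rec-eq},
$$r_{k+1}(\mu_{k+1}-\mu_k)=r_{k-1}(\mu_k-\mu_{k-1}),$$
so $r_{k+1}<r_{k-1}$. Thus $r_k+r_{k+1}<r_0+r_1$, and the total rank of the
foundation drops at every late step. This is impossible.
\end{proof}

\section{Proof of Theorem \ref{ch3-thm} via shortening of chords}

We need two standard properties of tilt stability at strictly free points.
The first is the existence of Harder--Narasimhan filtrations for rational
$b$. It is deduced in \cite[Lemma 3.2.4]{BMT} from three facts: $\Coh^b$ is
noetherian, $z$ is discrete, and $e-wr\ge0$ on objects of $\Coh^b$ with
$z=0$. The first two do not involve $w$, and the third holds at any free
point. So if $N\in\Coh^b$ has no nonzero subobject with $z=0$, then it has a
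filtration with $\si$-semistable factors of decreasing $\nu$. The second
property is the following.

\begin{lem}\label{wall-lem}
Let $N$ be $\si$-semistable, and let $\si'=(b',w')$ be a point of its wall
such that the closed segment $\si\si'$ is strictly free. Then $N$ is
$\si'$-semistable.
\end{lem}

\begin{proof}
Let $\ell$ be the form of the wall. It is nonpositive on subobjects of $N$ in
$\Coh^b$, and negative on semistable sheaves with slope between $b$ and $b'$.
A last factor of $H^0(N)$ with slope in $(b,b']$ would be a quotient of $N$
with $\ell<0$. A first factor $M$ of $H^{-1}(N)$ with slope in $(b',b]$ would
give a subobject $M[1]$ with $\ell>0$. Both are impossible, so
$N\in\Coh^{b'}$.

Let $A$ be a nonzero subobject of $N$ in $\Coh^{b'}$. If $b<b'$, then
$A\in\Coh^b$, and the kernel of $A\to N$ in $\Coh^b$ is the part $M$ of
$H^{-1}(N/A)$ with slopes $>b$. If $b>b'$, let $M$ be the quotient of
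$H^0(A)$ with slopes $\le b$. Then $A'=\ker(A\to M)$ and $N/A'$ both lie in
$\Coh^b$. In either case the class of $A$ is the sum of $M$ and of a
subobject of $N$ in $\Coh^b$. Hence $\ell(A)\le0$.

Finally, suppose that $c(A)=b'r(A)$. Then $H^{-1}(A)$ is zero or semistable
of slope $b'$, and $H^0(A)$ is supported in dimension $\le1$. Since
$\ell(A)\le0$, the object $A$ is a sheaf of finite length. Its image in $N$,
taken in $\Coh^b$, is a nonzero subobject with $z=0$, a contradiction.
\end{proof}

We compute determinants in the coordinates $(r,c,e,t)$. For three classes of
positive rank and increasing slopes, $\det(v_0,v_1,v_2,p)>0$ means that their
points form a strictly convex broken line. For a foundation we have
\begin{equation}\label{det-eq}
\det(E_0,E_1,E_2,v)=\kappa\,\chi(E_3,v)\quad\text{with }\kappa>0,
\end{equation}
since both forms vanish on $E_0,E_1,E_2$ and are positive on $p$.

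\begin{lem}\label{pos-lem}
In a simple helix $\det(E_i,E_j,E_k,E_l)>0$ for $i<j<k<l$. For any points
$S_1,\ldots,S_4$ of the polygon, ordered from left to right,
$\det(\wt S_1,\ldots,\wt S_4)\ge0$.
\end{lem}

\begin{proof}
Consider the matrix with columns $E_i$. For $m\le4$, the minors in the first
$m$ rows and in $m$ consecutive columns are positive. For $m\le3$ this is
Lemma \ref{num-lem}, and for $m=4$ it follows from \eqref{det-eq}. By
Fekete's criterion \cite[\S2.1]{Pi}, this implies that all maximal minors are
positive. The second assertion follows by multilinearity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ch3-thm}]
By Proposition \ref{free-prop}, an open segment joining two points of the
polygon is strictly free. So $N$ is semistable at all points of the open
segment $ST$. We may assume that $S$ lies to the left of $T$. Let $S$ lie on
the edge $E_iE_{i+1}$ and $T$ on the edge $E_jE_{j+1}$, with $S\ne E_{i+1}$
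and $T\neq E_j$. We argue by induction on $j-i$.

Suppose that $j-i\le1$. The objects $E_{i+3}$ and $E_{i-1}[1]$ are
$\si$-semistable by Lemma \ref{destab-lem}, and by convexity
$\nu(E_{i+3})>\nu(N)>\nu(E_{i-1}[1])$. Thus $\Hom^k(E_{i+3},N)=0$ for
$k\le0$. For $k\ge2$ Serre duality gives
$$\Hom^k(E_{i+3},N)^*=\Hom^{2-k}(N,E_{i-1}[1])=0.$$
Hence $\chi(E_{i+3},N)\le0$. Since $\chi(E_{i+3},-)$ vanishes on $E_i$,
$E_{i+1}$ and $E_{i+2}$, this says that $\gamma\,r(E_{i+3})\le0$.

Suppose now that $j-i\ge2$. Choose a rational point $R$ on the open edge
$E_{j-1}E_j$. It lies strictly below the segment $ST$. As $N$ is semistable
at the point of $ST$ above $R$, it has a filtration with $R$-semistable
factors $N_1,\ldots,N_m$ of decreasing $\nu$.

We claim that the slopes of their walls lie between those of the lines $SR$
and $RT$. If the wall of $N_1$ had greater slope than $RT$, it would cross
the open segment $ST$. At the crossing point both $N_1$ and $N$ are
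semistable by Lemma \ref{wall-lem}, and $\nu(N_1)>\nu(N)$. This contradicts
$\Hom(N_1,N)\ne0$. The argument for the quotient $N_m$ is the same.

Let $f(v)=\det(\wt S,\wt R,\wt T,v)$. Then $f(p)>0$ and $f(N)=\gamma f(p)$,
so it is enough to show that $f(N_k)\le0$ for each $k$. If the wall of $N_k$
has smaller slope than the edge $E_{j-1}E_j$, then it meets the polygon again
at a point $S'$ between $S$ and $R$. By Lemma \ref{wall-lem} and induction,
$$N_k=\alpha'\wt R-\beta'\wt{S'}+\gamma'p\quad\text{with }\gamma'\le0.$$
Here $\beta'>0$ because $z(N_k)>0$ at $R$, and $f(\wt{S'})\ge0$ by Lemma
\ref{pos-lem}. Hence $f(N_k)\le0$. Otherwise the wall meets the polygon at a
point $T'\ne R$ between $R$ and $T$. Then
$N_k=\alpha'\wt{T'}-\beta'\wt R+\gamma'p$ with $\gamma'\le0$, $\alpha'>0$ and
$f(\wt{T'})\le0$. Again $f(N_k)\le0$.
\end{proof}

\section{Proof of Theorem \ref{inner-thm} via long mutations}

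We fix the helix $(E_i)$ and $E=E_0$, and put $\rho v=\chi(v,E)E-v$ for any
class $v$. This agrees with \eqref{rho-eq}, and $\Hom^*(\rho F,E)=0$ whenever
the bundle $\rho F$ is defined. The classes $\rho v$ and $r(E)E+p$ lie in the
hyperplane $\chi(-,E)=0$. Therefore
\begin{equation}\label{rhodet-eq}
\det(\rho v_0,\rho v_1,\rho v_2,p)=r(E)\det(v_0,v_1,v_2,E).
\end{equation}
To the right of $E$ we will also use the coordinates
$$s=\frac{y-y(E)}{\mu-\mu(E)},\qquad u=\frac1{\mu-\mu(E)}.$$
Let $v$ run through the negative twists of a fixed class of positive rank,
and put $D=\mu(E)-\mu(v)$. By Riemann--Roch, for $D\gg0$ the class $\rho v$
has positive rank and coordinates
\begin{equation}\label{asymp-eq}
s=-\frac D2+O(1),\qquad
u=r(E)^2d\Bigl(\frac{D^2}6+\frac{\iota D}4\Bigr)+O(1).
\end{equation}
In particular, its point tends to $E$.

\begin{proof}[Proof of Theorem \ref{inner-thm}\/{\rm (i)}]
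Composing the embeddings \eqref{mut-eq}, we see that for $i\le-1$ the bundle
$E_i$ is a subbundle of a sum of copies of $E$. So $W_i=\rho E_i$ is defined,
and its slope exceeds $\mu(E)$. The collection $(E,W_{-3},W_{-2},W_{-1})$ is
obtained from a foundation by mutations. Let $\Pi'$ be the polygon of its
helix, whose next term is $E_4$.

The coordinate $s_i$ of $W_i$ is the slope of the chord $E_iE$, so it
increases with $i$. By \eqref{rhodet-eq} and Lemma \ref{pos-lem},
$\det(W_i,W_j,W_k,p)>0$ for $i<j<k$. This means that $u_i$ is a strictly
convex function of $s_i$. Since $u_{-2}>u_{-1}$, all the $u_i$ decrease. So
the slopes of the $W_i$ increase, and $\Pi_E$ is convex. It ends at $E$ by
\eqref{asymp-eq}, and $\mu(W_{-3})>\mu(E)+x_E$ by Lemma \ref{num-lem}(iii).

Suppose that $\Pi_E$ is not free. Let $\Sigma$ be the open segment
$EW_{-1}$. It is a chord of $\Pi'$, so it is strictly free. Apply Lemma
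\ref{min-lem} to the part $\Omega$ of the strip over $\Sigma$ lying strictly
above $\Pi_E$. We will bound $\ch_3$ of the resulting sheaf $G$ from both
sides.

First let $\si\in\Sigma$ be close to $W_{-1}$. Then $E_4$ is
$\si$-semistable by Lemma \ref{destab-lem}. Both $G$ and $E_4$ lie strictly
above the line $W_{-2}W_{-1}$, so $\nu(E_4)>\nu(G[1])$. Hence
$\Ext^2(G,E)^*=\Ext^1(E_4,G)=0$. Also $\Hom(G,E)=0$, so
\begin{equation}\label{chi-eq}
\chi(G,E)\le0.
\end{equation}

Next let $\si\in\Sigma$ be close to $E$. The segment $\Sigma$ lies on the
line $E_{-1}E$, and $G$ lies strictly below it. So the wall of $G$, followed
to the left from $\si$, runs above $\Sigma$ until it crosses the edge $EE_1$
at a point $T$. It then meets the polygon of $(E_i)$ again at a point $S$.
Thus Lemma \ref{wall-lem} and Theorem \ref{ch3-thm} apply to $G$ and the
chord $ST$. As $\si\to E$, we have $T\to E$, and $S$ tends to a point $S_0$
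to the left of $E_{-1}$. In the limit we get
$$G=\alpha E-\beta\wt S_0+\gamma p,\qquad\gamma\le0,$$
where $\beta>0$ since $\mu(G)>\mu(E)$.

By \eqref{chi-eq}, the number $\delta=\beta\chi(\wt S_0,E)-\alpha$ satisfies
$\delta\ge-\gamma\,r(E)\ge0$. Modulo $p$ we have
$\beta\,\rho\wt S_0=G+\delta E$. The point of the left side lies on $\Pi_E$.
The point of the right side lies on the segment $EG$ and differs from $E$, so
by convexity it is strictly above $\Pi_E$. This contradiction shows that
$\Pi_E$ is free.

Finally, the coevaluation map of $E_i$ is a stable Kronecker module for the
pair $(E_i,E)$. The open segment $E_iE$ is strictly free, and the segment
$EW_i$ is free. So $W_i$ is stable by Lemma \ref{kron-lem}.
\end{proof}

Inequality \eqref{cusp-eq} and its optimality now follow from
\eqref{asymp-eq}, because $\varepsilon=1/u$ and $y-y(E)=s/u$.

\begin{proof}[Proof of Theorem \ref{inner-thm}\/{\rm (ii)}]
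Let $(F_i)$ be any simple helix. By Serre's theorems, for $i\ll0$ the bundle
$V_i=\rho F_i$ is defined and $\Ext^k(E,F_i)=0$ for $k\le2$. By
\eqref{asymp-eq} the slopes of the $V_i$ increase for $i\ll0$. By
\eqref{det-eq} and \eqref{rhodet-eq} their points form a strictly convex
broken line, since $\chi(F_{i+3},E)>0$. This line ends at $E$, and the slopes
of its edges tend to $-\infty$.

Call the helix {\it good} if the edges $V_iV_{i+1}$ are free for $i\ll0$. By
part (i) the helix $(E_i)$ is good. In the first three steps we assume that
$(F_i)$ is good.

{\it Step 1: $V_i$ is stable for $i\ll0$.} For $i\ll0$ the midpoint of the
segment $F_iE$ lies strictly above the polygons of both helices. By
convexity, the open segment is strictly free. The segment $EV_i$ is free
because the helix is good. So Lemma \ref{kron-lem} applies as above.

{\it Step 2: if a point $\si$ of the broken line is close to $E$, then the
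segment $\si E_4$ is free.} Fix $i_0\ll0$. Over $\mu(V_{i_0})$ the segment
$EE_4$ passes strictly above both $V_{i_0}$ and the polygon of $(E_i)$. The
same then holds for $\si E_4$. By convexity, its part to the left of
$\mu(V_{i_0})$ lies on or above the broken line, and its part to the right
lies on or above the polygon.

{\it Step 3: the wedges of the broken line near $E$ are free.} Take four
consecutive vertices close to $E$ and renumber them $V_0,\ldots,V_3$. If
their wedge is not free, apply Lemma \ref{min-lem} to the open edge $V_1V_2$.
We get a sheaf $G$ strictly above the lines $V_0V_1$ and $V_2V_3$. For $\si$
on this edge the objects $V_0[1]$, $E[1]$, $V_3$ and $E_4$ are
$\si$-semistable by Lemma \ref{destab-lem} and Step 2. For $\si$ near $V_1$
we have $\nu(G)>\nu(V_0[1])>\nu(E[1])$. For $\si$ near $V_2$ we have
$\nu(E_4)>\nu(V_3)>\nu(G[1])$. Therefore
$$\Ext^1(G,V_0)=\Ext^1(G,E)=0,\qquad \Ext^1(V_3,G)=\Ext^1(E_4,G)=0.$$
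Together with slope stability and Serre duality this gives $\Hom^*(G,E)=0$.

We now undo the mutation. Put $Y=\Hom(E,G)\oplus\Ext^1(E,G)[-1]$, and define
$N$ by the evaluation triangle
$$N\to Y\otimes E\to G\to N[1].$$
Then $N\in D^{\ge0}(X)$, and $\Hom^k(E,N)=0$ for $k\le2$. So the sequence
\eqref{rho-eq} for $F_j$ and the vanishing of $\Hom^*(V_j,E)$ give embeddings
$$\Hom^k(F_j,N)\hookrightarrow\Hom^{k+1}(V_j,N)\simeq\Hom^k(V_j,G),
\qquad k\le1.$$
On the other hand, $\Hom^k(Y\otimes E,F_j)=0$ for $k\le1$. So the triangle
and the vanishing of $\Hom^*(G,E)$ give embeddings
$$\Hom^k(N,F_j)\hookrightarrow\Hom^{k+1}(G,F_j)\simeq\Hom^k(G,V_j),
\qquad k\le1.$$
Hence $N$ satisfies the hypotheses of Lemma \ref{beil-lem}, and
$N\in\langle F_2,F_3\rangle$. Since $\chi(G,E)=0$, the class of $G$ equals
$\rho N$. Thus $G$ lies on the line $V_2V_3$, a contradiction.

{\it Step 4: all simple helices are good.} The map $\rho$ is linear, and the
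broken line of a mutated helix is again convex near $E$. So Step 3 in the
proof of Proposition \ref{free-prop} applies word for word: a mutation of a
good helix is good. We conclude by transitivity.

{\it Step 5: sharpness.} Let now $V_j=\rho(F_j(-kH))$, as in the theorem. The
foundations $(F_j(-kH))$ belong to finitely many helices. So for $k\gg0$ the
$V_j$ are stable, and condition (a) of Lemma \ref{sharp-lem} holds by Step 3,
applied to three consecutive edges. From \eqref{rho-eq} we get
$$\Hom(V_0,V_1)\simeq\Ext^1(V_0,F_1(-kH))\simeq\Hom(F_0,F_1),$$
and similarly for $(V_2,V_3)$. Thus $\la$ and $\la'$ are the same as for the
foundation $(F_j)$. The four classes in condition (b) have positive rank for
$k\gg0$, by Lemma \ref{num-lem}(i) and the statement containing
\eqref{asymp-eq}. Finally, twisting preserves determinants, and
$k^{-3}E(kH)$ tends to a positive multiple of $p$. So by \eqref{rhodet-eq},
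for $k\gg0$ the map $v\mapsto\rho(v(-kH))$ preserves the sign of
$\det(v_0,v_1,v_2,p)$ for any fixed triple on which it is nonzero. The rest
of (b) therefore follows from Lemma \ref{num-lem}(ii). Lemma \ref{sharp-lem}
completes the proof, and $J_V\subset I_E$ because the points $V_j$ tend to
$E$.
\end{proof}

\end{document}
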